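\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.9cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Prop}[Th]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\cH}{\mathcal H}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Smoothed Wasserstein distances in nonnegative curvature]{Asymptotics of Smoothed Wasserstein Distances on Manifolds of Nonnegative Ricci Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a manifold of nonnegative Ricci curvature the heat semigroup does not increase Wasserstein distances, but the curvature bound says neither whether they tend to zero nor how fast. We compute their limit on every such manifold, and we show that their decay is governed by a moment matching principle, in which the moments are integrals of ancient solutions of the heat equation. Let $\lambda$ lie outside a spectrum determined by the tangent cones at infinity. Then the distance between two heat flows with sub-Gaussian initial data is $O(t^{-(\lambda-1)/2})$ if and only if their moments of order at most $\lambda$ agree. The spectrum is discrete if the tangent cone is unique. Under Euclidean volume growth we obtain exact asymptotics for the $2$-Wasserstein distance and the relative entropy. The formulas of Chen and Niles-Weed are the case of flat space.
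\end{abstract}
\maketitle

\section{Introduction}
How quickly does the heat flow on a Riemannian manifold $M$ forget its initial condition? Let $P_t=e^{t\Delta}$. By a theorem of von Renesse and Sturm \cite{RS}, the bound $\Ric\ge K$ is equivalent to
\begin{equation}\label{RS}
W_p(\mu P_t,\nu P_t)\le e^{-Kt}W_p(\mu,\nu)\qquad\text{for all }\mu,\nu\text{ and }t\ge0 .
\end{equation}
A noncompact manifold can at best have $K=0$, and then \eqref{RS} only says that the distance is monotone. Two questions remain.
\begin{enumerate}
\item What is the limit of $W_p(\mu P_t,\nu P_t)$, and when is it zero?
\item When the limit is zero, how fast is it approached?
\end{enumerate}

Chen and Niles-Weed \cite{CNW} settled both questions for sub-Gaussian measures on $\R^n$. If $\lambda$ is the lowest order at which the moments of $\mu$ and $\nu$ differ, they showed that
\begin{equation}\label{flat}
W_2^2(\mu P_t,\nu P_t)\sim\frac{(2t)^{1-\lambda}}{\lambda}\sum_{|\alpha|=\lambda}\frac1{\alpha!}\Big|\int x^\alpha\,d(\mu-\nu)\Big|^2\sim\frac{4t}{\lambda}\,\KL(\mu P_t\|\nu P_t).
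\end{equation}
Their proof expands the Gaussian kernel in Hermite polynomials. A general manifold has no explicit kernel, no dilations and no polynomials, and the answer is different. The Eguchi--Hanson manifold has $\Ric\equiv0$, like $\R^4$. Yet we shall see that on it the heat flows from any two points merge at the rate $t^{-1/2+o(1)}$ or faster. On convex surfaces the exponent can be irrational.

In this paper we treat manifolds with $\Ric\ge0$. We answer the first question on all of them: for $1\le p<\infty$,
\[
\lim_{t\to\infty}W_p(\mu P_t,\nu P_t)=\Big|\int b\,d\mu-\int b\,d\nu\Big|,
\]
where $b:M\to\R^k$ is a harmonic map depending only on $M$.

Our main result concerns the second question. We replace polynomials of degree $\lambda$ by ancient solutions of the heat equation of growth order $\lambda$. We replace the integers by a set $\Lambda(M)$, read off from the tangent cones at infinity. For positive $\lambda\notin\Lambda(M)$ we prove
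\[
W_p(\mu P_t,\nu P_t)=O(t^{-(\lambda-1)/2})\iff\text{the moments of order at most $\lambda$ agree.}
\]
This comes with a contraction inequality that is uniform over measures supported in a ball. If the tangent cone is unique, the equivalence determines the decay exponent. If the volume growth is also Euclidean, both parts of \eqref{flat} extend to $M$. The second part survives without uniqueness of the cone, outside a negligible set of times.

\subsection{Related work}
The closest work is \cite{CNW}. Bolley, Gentil and Guillin \cite{BGG} improved \eqref{RS} by a dimensional term, which gives no rate when $K=0$. Li \cite{ZL} studied equality in \eqref{RS} at a finite time. For exponential contraction of confined diffusions without positive curvature, see \cite{Mo} and its references. When $\Ric\ge0$, the convergence $\mu P_t-\nu P_t\to0$ in total variation is treated in \cite{GPZ}. Sher \cite{Sh} obtained complete expansions of the heat kernel for metrics with a smooth conic expansion at infinity. Apart from Theorem~\ref{finite}, we assume no regularity at infinity.

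Ancient solutions of a given polynomial growth form a finite-dimensional space \cite{LZ,CM2}. Our bound on the dimension of the target of $b$ follows Li and Tam \cite{LT}.

Three-circles inequalities away from the spectrum of a limiting cone go back to Simon \cite{Si}. Ding \cite{D2} and Xu \cite{Xu} used them to construct harmonic functions when $\Ric\ge0$. We prove one for forward solutions of the heat equation, on manifolds whose tangent cones need not be metric cones. The definition of $\Lambda(M)$ and its use are modeled on the theory of exponential dichotomies of Sacker and Sell \cite{SS}.

The comparison of $W_2$ with a negative Sobolev norm appears in \cite{Pe,AST,CNW}, and Lemma~\ref{HL} is Kuwada's duality argument \cite{Ku}. The sharp constant in \cite{CNW} comes from solving an Ornstein--Uhlenbeck equation. Here it comes from the local Poincar\'e inequality and its reverse, applied between two nearby times.

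\subsection{Notation}
Throughout, $M$ is a complete, connected, noncompact Riemannian manifold of dimension $n\ge2$. We fix $o\in M$ and write $|x|=d(o,x)$. The volume of $B(x,r)$ is $V(x,r)$, the heat kernel is $\rho_t(x,y)$, and $\gamma_t=\delta_oP_t$. The norm of $L^r(\gamma_t)$ is $\|\cdot\|_{r,t}$, and the inner product of $L^2(\gamma_t)$ is $\langle\cdot,\cdot\rangle_t$. We omit $t$ when the function carries its own time index. The exponent conjugate to $r$ is $r'$, and $\N=\{0,1,\dots\}$. Positive constants $c,C$ may change from line to line. We write $a\sim b$ if $a/b\to1$, and $a\asymp b$ if $c\le a/b\le C$ for large $t$.

\section{Setting and main results}
We assume $\Ric\ge0$, except where a weight is introduced. Let $\mu,\nu$ be probability measures on $M$, and put $\sigma=\mu-\nu$. We abbreviate $W_p(t)=W_p(\mu P_t,\nu P_t)$, with $1\le p<\infty$. The relative entropy $\KL(t)$, the divergence $\chi^2(t)$ and the total variation distance $\TV(t)$ refer to the same pair.

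Let $\cH_\lambda$ be the space of families $u=(u_t)_{t\ge0}$ of functions on $M$ such that
\[
|u_t(x)|\le C(1+|x|+\sqrt t)^\lambda\qquad\text{and}\qquad u_s=P_{t-s}u_t\quad(s\le t).
\]
After time reversal, these are the ancient solutions of growth order $\lambda$. They include the harmonic functions of that growth. On $\R^n$, the initial values $u_0$ are the polynomials of degree at most $\lambda$. We use two conditions.
\begin{itemize}
\item $\mathbf E(\beta)$, for $\beta>0$: $\int e^{\beta|x|^2}d(\mu+\nu)<\infty$.
\item $\mathbf M(\lambda)$, for $\lambda>0$: $\int u_0\,d\mu=\int u_0\,d\nu$ for all $u\in\cH_\lambda$.
\end{itemize}
By \cite{LZ,CM2}, $\mathbf M(\lambda)$ consists of finitely many linear equations.

\subsection{Moment matching and the rate of contraction}
For $0<s<t$, define the operator $T_{s,t}$ by
\[
(h\gamma_s)P_{t-s}=(T_{s,t}h)\gamma_t .
\]
It is a contraction $L^r(\gamma_s)\to L^r(\gamma_t)$ for every $r\ge1$, with adjoint $P_{t-s}$. A \emph{solution} on an interval of times is a family $h_t\in L^2(\gamma_t)$ with $h_t=T_{s,t}h_s$. Thus $h_t\,\rho_t(o,\cdot)$ solves the heat equation.

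A \emph{tangent cone} is a pointed measured Gromov--Hausdorff limit of
\begin{equation}\label{Mi}
M_i=\big(M,\ t_i^{-1/2}d,\ \mathrm{vol}/V(o,\sqrt{t_i}),\ o\big),\qquad t_i\to\infty .
\end{equation}
It has a heat kernel \cite{CC2,AHT}, so the preceding definitions apply to it. A \emph{multipole of order $\lambda$} on a tangent cone is a nonzero solution on $(0,\infty)$ with
\[
\sup_{t>0}t^{\lambda/2}\|h_t\|_2<\infty .
\]
Let $\Lambda=\Lambda(M)$ be the set of $\lambda\ge0$ for which some tangent cone carries a multipole of order $\lambda$. On $\R^n$, multipoles correspond to derivatives of the Gaussian kernel, and $\Lambda=\N$.

\begin{Th}\label{main}
Let $\lambda>0$ and $\lambda\notin\Lambda$. There is $\eps>0$ such that the following holds for all $p\in[1,\infty)$, whenever $\mathbf E(\beta)$ holds for some $\beta>0$.
\begin{enumerate}
\item If $\mathbf M(\lambda)$ holds, then $W_p(t)=O(t^{-(\lambda-1)/2-\eps})$. If moreover $\mu$ and $\nu$ are supported in $B(o,R)$ with $R\ge1$, then
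\begin{equation}\label{contr}
W_p(\mu P_t,\nu P_t)\le C\Big(\frac R{\sqrt t}\Big)^{\lambda-1}W_1(\mu,\nu),\qquad t\ge pR^2,
\end{equation}
where $C$ depends only on $M,o,\lambda,p$.
\item If $\mathbf M(\lambda)$ fails, then $W_p(t)\ge ct^{-(\lambda-1)/2+\eps}$ for all large $t$, and
\[
W_p^2(t)/t\asymp\TV^2(t)\asymp\KL(t)\sim\tfrac12\chi^2(t).
\]
\end{enumerate}
\end{Th}

The proof is in Section~\ref{sec:three}. The next statement, proved in Section~\ref{sec:aux}, identifies $\Lambda$. Recall that $M$ has \emph{Euclidean volume growth} if $V(o,r)\ge cr^n$. In that case every tangent cone is a metric cone $C(Y)$ \cite{CC1}.

\begin{Prop}\label{spec}
\begin{enumerate}
\item If the tangent cone is unique, then $\Lambda$ is locally finite.
\item If $M$ has Euclidean volume growth, then $\Lambda$ consists of the numbers $\alpha+2j$, where $j\in\N$, $\alpha\ge0$, and $\alpha(\alpha+n-2)$ is an eigenvalue of $-\Delta_Y$ for some tangent cone $C(Y)$.
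\end{enumerate}
\end{Prop}

Under Euclidean volume growth, the cone is unique if the sectional curvature is nonnegative. It is also unique if $M$ is Ricci-flat and one cross-section $Y$ is smooth \cite{CM1}. In general the cones can vary continuously \cite{CN}, so we cannot exclude intervals in $\Lambda$. Theorem~\ref{main} makes no assertion for $\lambda$ in such an interval.

Define the order of the first mismatch by
\[
\lambda_*=\inf\{\lambda>0:\ \mathbf M(\lambda)\text{ fails}\}.
\]
We have $\lambda_*\in[1,\infty]$, because the first inequality in \eqref{poinc} below shows that $\cH_\lambda$ consists of constants when $\lambda<1$.

\begin{Cor}\label{rate}
Suppose that $\Lambda$ is locally finite and $\mathbf E(\beta)$ holds. If $\lambda_*<\infty$, then $\lambda_*\in\Lambda$ and $W_p(t)=t^{-(\lambda_*-1)/2+o(1)}$. Otherwise $W_p(t)$ decays faster than every power of $t$.
\end{Cor}

The rate follows by applying Theorem~\ref{main} on both sides of $\lambda_*$. If $\lambda_*$ were finite and not in $\Lambda$, the theorem at $\lambda_*$ itself would contradict this rate.

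\begin{Cor}\label{gap}
If $0<\lambda<\lambda_1:=\inf(\Lambda\setminus\{0\})$, then \eqref{contr} holds for all $\mu,\nu$ supported in $B(o,R)$, with no moment condition.
\end{Cor}

Indeed, because of the gain $\eps$, the two alternatives of Theorem~\ref{main} split $(0,\lambda_1)$ into two open sets. The first contains all small $\lambda$, so it is the whole interval.

For example, if the tangent cone is $\R^n/\Gamma$ with $\Gamma\ne\{1\}$ finite and acting freely on the sphere, then $\lambda_1=2$. This gives the statement about the Eguchi--Hanson manifold. As a second example, take the surface $dr^2+f(r)^2d\theta^2$, with $f$ concave and $f'=a\in(\frac12,1)$ for large $r$. Here $\lambda_1=1/a$. The function $\exp(i\theta+\int_1^r1/f)$ is harmonic and injective, and has growth order $1/a$. Hence $W_p(\delta_xP_t,\delta_yP_t)=t^{-(1/a-1)/2+o(1)}$ whenever $x\ne y$.

\subsection{Exact asymptotics for the $2$-Wasserstein distance}

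\begin{Th}\label{exact}
Suppose that $M$ has Euclidean volume growth, $\Lambda$ is locally finite, $\mathbf E(\beta)$ holds, and $\lambda=\lambda_*<\infty$. Put
\[
\mathsf m(t)=\sup\Big\{\int u_0\,d(\mu-\nu):\ u\in\cH_{\lambda+1},\ \int u_t^2\,d\gamma_t\le1\Big\}.
\]
Then $t^\lambda\mathsf m(t)^2$ is slowly varying, and
\[
W_2^2(t)\sim\frac{2t}\lambda\,\mathsf m(t)^2,\qquad \chi^2(t)\sim2\KL(t)\sim\mathsf m(t)^2 .
\]
\end{Th}

On $\R^n$, the elements with $u_0=x^\alpha$ are orthogonal in $L^2(\gamma_t)$ and have squared norms $\alpha!(2t)^{|\alpha|}$. So Theorem~\ref{exact} reduces to \eqref{flat}.

With no assumption on $\Lambda$, the relation between $W_2$ and $\KL$ persists, with an exponent that may depend on the scale.

\begin{Th}\label{density}
Suppose that $M$ has Euclidean volume growth, $\mathbf E(\beta)$ holds, and $W_2(t)\ge t^{-C}$ for large $t$. Put $\lambda(t)=\log\big(\KL(t)/\KL(et)\big)$. Then
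\[
W_2^2(t)\sim\frac{4t}{\lambda(t)}\KL(t)\qquad\text{and}\qquad\operatorname{dist}(\lambda(t),\Lambda)\to0
\]
as $\log t\to\infty$ outside a set of density zero.
\end{Th}

Both theorems are proved in Section~\ref{sec:exact}.

The case $\lambda_*=\infty$ can occur with $\mu\ne\nu$, for instance on $\R\times S^1$. The next result, proved in Section~\ref{sec:aux}, excludes it on manifolds with a regular end. Call $M$ \emph{asymptotically conical} if the complement of a compact set is diffeomorphic to $(r_0,\infty)\times Y$, with $Y$ a closed connected manifold, and
\[
|g-g_C|+r|\nabla^{g_C}(g-g_C)|=O(r^{-\delta})
\]
for some $\delta>0$, where $g_C=dr^2+r^2g_Y$.

\begin{Th}\label{finite}
If $M$ is asymptotically conical and $\mu\ne\nu$ are compactly supported, then $\lambda_*<\infty$. In particular Theorem~\ref{exact} applies, and the rate is polynomial.
\end{Th}

\subsection{The limit and the common exponent}
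Our last result needs neither tangent cones nor volume doubling. We allow a smooth weight $e^{-U}\mathrm{vol}$, with $P_t$ generated by $\Delta-\nabla U\cdot\nabla$. We assume only $\Ric+\nabla^2U\ge0$, which is equivalent to \eqref{RS} with $K=0$.

\begin{Th}\label{limit}
Assume $\Ric+\nabla^2U\ge0$.
\begin{enumerate}
\item There are $k\le n$ and a $1$-Lipschitz map $b:M\to\R^k$ such that
\[
\lim_{t\to\infty}W_p(t)=\Big|\int b\,d\mu-\int b\,d\nu\Big|
\]
for all $p\in[1,\infty)$ and all $\mu,\nu$ with finite $p$th moments. If $U=0$, then $1,b_1,\dots,b_k$ is a basis of the harmonic functions of at most linear growth.
\item Assume $\mathbf E(\beta)$. Let $D(t)$ be any of $W_p(t)/\sqrt t$, $\TV(t)$, $\sqrt{\KL(t)}$ and $\sqrt{\chi^2(t)}$. The upper and lower limits of $\log D(t)/\log t$ do not depend on this choice or on $p$.
\end{enumerate}
\end{Th}

The proof is in Section~\ref{sec:limit}.

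\section{Transport bounds via relative densities}\label{sec:transport}
In this section we assume only $\Ric+\nabla^2U\ge0$.

\subsection{Preliminaries}
We use the following known facts. The semigroup is conservative, and $\delta_xP_t$ integrates $e^{a|\cdot|^2}$ for $a<1/(4t)$. The gradient bound and the local Poincar\'e inequalities \cite{BGL} read
\begin{gather}
|\nabla P_t\varphi|\le P_t|\nabla\varphi|,\label{BE}\\
2t|\nabla P_t\varphi|^2\le P_t(\varphi^2)-(P_t\varphi)^2\le2tP_t|\nabla\varphi|^2.\label{poinc}
\end{gather}
The isoperimetric inequality for $\gamma_t$ \cite{BL} gives
\begin{equation}\label{Lq}
\Big\|\varphi-\int\varphi\,d\gamma_t\Big\|_{q,t}\le C_q\sqrt t\,\|\nabla\varphi\|_{q,t},\qquad1\le q<\infty.
\end{equation}
The dual form of local hypercontractivity \cite{BBG} is
\begin{equation}\label{hyper}
\|T_{s,t}h\|_{r,t}\le\|h\|_{q,s},\qquad1<q\le r,\quad\frac{r-1}{q-1}\le\frac ts .
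\end{equation}
Wang's Harnack inequality \cite{Wa} states that, for $w\ge0$ and $\alpha>1$,
\begin{equation}\label{wang}
(P_tw(x))^\alpha\le P_t(w^\alpha)(y)\exp\Big(\frac{\alpha\,d(x,y)^2}{4(\alpha-1)t}\Big).
\end{equation}
Move the exponential to the left and integrate in $y$ against a probability measure $\omega$. Jensen's inequality gives
\begin{equation}\label{wang2}
P_tw(x)\le\|w\|_{L^\alpha(\omega P_t)}\exp\Big(\frac{\int d(x,y)^2\,\omega(dy)}{4(\alpha-1)t}\Big).
\end{equation}

\subsection{Divergences}
For $a\in[0,1]$, let $\omega_a=(1-a)\nu+a\mu$, and put
\begin{equation}\label{h}
f_{a,t}=\frac{d(\omega_aP_t)}{d\gamma_t},\qquad h_t=f_{1,t}-f_{0,t}=\frac{d(\sigma P_t)}{d\gamma_t}.
\end{equation}

\begin{Lemma}\label{dens}
Assume $\mathbf E(\beta)$. For every $r<\infty$, both $\|f_{a,t}-1\|_{r,t}$ and $\|1/f_{a,t}-1\|_{r,t}$ tend to $0$ as $t\to\infty$, uniformly in $a$.
\end{Lemma}

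\begin{proof}
By duality, \eqref{wang} says that the integral of $\rho_t(x,\cdot)^r\rho_t(y,\cdot)^{1-r}$ is at most $e^{r(r-1)d(x,y)^2/4t}$ for $r>1$. By Jensen's inequality, both $\int f_{a,t}^r\,d\gamma_t$ and $\int f_{a,t}^{1-r}\,d\gamma_t$ are therefore at most $\int e^{r(r-1)|x|^2/4t}d\omega_a$, which tends to $1$. The case $r=2$ gives $\|f_{a,t}-1\|_2\to0$. Interpolation and H\"older's inequality give the rest.
\end{proof}

In particular, $h$ is a solution on $[s,\infty)$ for large $s$. We have $\TV(t)=\frac12\|h_t\|_1$ and
\[
\chi^2(t)=\int\frac{h_t^2}{f_{0,t}}\,d\gamma_t,\qquad\KL(t)=\int_0^1(1-a)\int\frac{h_t^2}{f_{a,t}}\,d\gamma_t\,da .
\]
So Lemma~\ref{dens} yields
\begin{equation}\label{div}
\chi^2(t)=\|h_t\|_2^2+o(\|h_t\|_4^2),\qquad\KL(t)=\tfrac12\|h_t\|_2^2+o(\|h_t\|_4^2).
\end{equation}

\subsection{Wasserstein distances}
We continue to assume $\mathbf E(\beta)$.

\begin{Lemma}\label{HL}
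Let $1<p<\infty$. Suppose that $\langle\varphi,h_t\rangle_t\le A\|\nabla\varphi\|_{L^{p'}(\omega_aP_t)}$ for all $a\in[0,1]$ and all bounded Lipschitz $\varphi$. Then $W_p(t)\le A$.
\end{Lemma}

\begin{proof}
Let $Q_a\varphi(x)=\inf_y\{\varphi(y)+d(x,y)^p/(pa^{p-1})\}$ and $Q_0\varphi=\varphi$. This function is bounded and Lipschitz in $(a,x)$. It satisfies $\partial_aQ_a\varphi=-|\nabla Q_a\varphi|^{p'}/p'$ almost everywhere. With $z=\|\nabla Q_a\varphi\|_{L^{p'}(\omega_aP_t)}$, we get
\[
\frac d{da}\int Q_a\varphi\,d(\omega_aP_t)\le Az-\frac{z^{p'}}{p'}\le\frac{A^p}p .
\]
Integrate over $a\in[0,1]$ and apply Kantorovich duality.
\end{proof}

Let $N_r(t)$ be the supremum of $\langle\varphi,h_t\rangle_t=\int P_t\varphi\,d\sigma$ over bounded Lipschitz $\varphi$ with $\|\nabla\varphi\|_{r',t}\le1$. For $1<p<r$, apply \eqref{wang2} with $x=o$, $w=|\nabla\varphi|^{r'}$, $\alpha=p'/r'$ and $\omega=\omega_a$. Lemma~\ref{HL} then gives
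\begin{equation}\label{WN}
W_p(t)\le\exp\Big(\frac{C_{p,r}}t\int|x|^2\,d(\mu+\nu)\Big)N_r(t).
\end{equation}
This also holds for $p=1$, since $W_p$ increases with $p$. By \eqref{Lq}, $N_r(t)\le C_r\sqrt t\,\|h_t\|_r$. Together with \eqref{hyper}, this shows that for $2t\ge\int|x|^2d(\mu+\nu)$,
\begin{equation}\label{up}
W_p(t)\le C_p\sqrt t\,\|h_t\|_{p+1}\le C_p\sqrt t\,\|h_{t/p}\|_2 .
\end{equation}
Conversely, if $|\varphi|\le1$, then $P_t\varphi$ is $(2t)^{-1/2}$-Lipschitz by \eqref{poinc}. Hence
\begin{equation}\label{low}
W_p(t)\ge W_1(t)\ge\sqrt{2t}\,\|h_{2t}\|_1 .
\end{equation}

\section{Moment matching via a three-circles inequality}\label{sec:three}
We return to the unweighted case. Until Section~\ref{sec:pf}, $h$ denotes an arbitrary solution.

\subsection{Compactness}
The Li--Yau estimates \cite{LY} say that $t^{n/2}\rho_t(x,y)$ increases with $t$, and that
\begin{equation}\label{gauss}
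\rho_t(x,y)\ge\frac{c\,e^{-d(x,y)^2/3t}}{V(x,\sqrt t)},\qquad
\rho_t(x,y)+\sqrt t\,|\nabla_x\rho_t(x,y)|\le\frac{Ce^{-d(x,y)^2/5t}}{V(x,\sqrt t)} .
\end{equation}
Since $2/5>1/3$, these bounds and volume doubling imply
\begin{equation}\label{L2}
\int\frac{\rho_s(x,y)^2+s|\nabla_x\rho_s(x,y)|^2}{\rho_t(o,y)}\,dy\le C_K
\qquad\text{if }\ \frac tK\le s\le t,\quad|x|\le K\sqrt t .
\end{equation}

Every sequence \eqref{Mi} has a subsequence converging to a tangent cone $X$. We realize the convergence inside a common metric space. Time $\tau$ on $M_i$ corresponds to time $\tau t_i$ on $M$. The heat kernels converge: $\rho^i_\tau(x_i,y_i)\to\rho_\tau(x,y)$ whenever $x_i\to x$ and $y_i\to y$ \cite{D1,AHT}. By \eqref{gauss}, it follows that $\gamma^i_\tau\to\gamma_\tau$ weakly.

We say that functions $\varphi_i$ on $M_i$ \emph{converge to $\varphi$ at time $\tau$} if
\begin{itemize}
\item[(a)] $\varphi_i(x_i)\to\varphi(x)$ whenever $x_i\to x$, and
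\item[(b)] $\varphi_i$ is bounded in $L^r(\gamma^i_\tau)$ for some $r>2$.
\end{itemize}
If a sequence satisfies (a) and is bounded in $L^{1+\delta}(\gamma_\tau^i)$, its integrals converge, by uniform integrability. So inner products of convergent sequences converge.

For the same reason, the operators $T_{\tau,\tau'}$ and $P_{\tau'-\tau}$ preserve convergence. Indeed, evaluate either operator at a bounded sequence of points. The kernel of $T_{\tau,\tau'}$ with respect to $\gamma^i_\tau$ is then uniformly bounded, by \eqref{gauss}. The kernel of $P_{\tau'-\tau}$ with respect to $\gamma^i_{\tau'}$ is bounded in $L^2$, by \eqref{L2}. This gives (a), and (b) holds because both operators are $L^r$ contractions.

\begin{Lemma}\label{compact}
Let $h^i$ be a solution on $M_i$, defined on $[a_i,\infty)$ with $a_i\to0$. Suppose that $\limsup_i\|h^i_\tau\|_2<\infty$ for every $\tau>0$. Then a subsequence converges, at every time $\tau>0$, to a solution on a tangent cone.
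\end{Lemma}

\begin{proof}
By \eqref{hyper}, $\|h^i_\tau\|_3\le\|h^i_{\tau/2}\|_2$, which gives (b). The function $h^i_\tau\rho^i_\tau(o,\cdot)$ is obtained by applying $P_{\tau/2}$ to a measure of bounded total variation. So \eqref{gauss} shows that the $h^i_\tau$ are uniformly bounded and uniformly Lipschitz on each ball $B(o,R)$. The Arzel\`a--Ascoli theorem gives a subsequence converging at the times $1/k$, $k\ge1$. Since $T$ preserves convergence, this subsequence converges at all times, and the limit is a solution.
\end{proof}

\subsection{The dichotomy}
Fix $\lambda>0$ with $\lambda\notin\Lambda$. For a solution $h$, put $A(t)=t^{\lambda/2}\|h_t\|_2$. Since $T$ is a contraction,
\begin{equation}\label{triv}
A(t)\le(t/s)^{\lambda/2}A(s),\qquad s\le t .
\end{equation}

\begin{Prop}\label{three}
There are $C,\eps>0$ such that every solution on $[s,\infty)$ with $s\ge1$ satisfies
\[
A(t)\le C\big[(s/t)^\eps A(s)+(t/t')^\eps A(t')\big],\qquad s\le t\le t'.
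\]
\end{Prop}

\begin{proof}
We claim that there is $L>1$ such that every solution on $[t/L,\infty)$ with $t\ge L^2$ satisfies
\begin{equation}\label{half}
A(t)\le\tfrac12\sup_{[t/L,Lt]}A .
\end{equation}
If not, take for each $L=i$ a counterexample at a time $t_i\ge i^2$. Regard it as a solution $h^i$ on $M_i$, normalized by $\|h^i_1\|_2=1$. Then $\tau^{\lambda/2}\|h_\tau^i\|_2\le2$ on $[1/i,i]$. Lemma~\ref{compact} produces a multipole of order $\lambda$, which contradicts $\lambda\notin\Lambda$.

By \eqref{triv}, it suffices to prove the proposition when $s\ge L$ and $A(s)>0$. Define $\eps$ by $L^\eps=3/2$, and put
\[
w(t)=(s/t)^\eps A(s)+(t/t')^\eps A(t'),\qquad B=\sup_{[s,Lt']}A/w<\infty .
\]
On $[Ls,t']$, inequality \eqref{half} gives $A\le\frac12BL^\eps w=\frac34Bw$. On $[s,Ls]$ and on $[t',Lt']$, inequality \eqref{triv} gives $A\le L^{\lambda/2+\eps}w$. Hence $B\le L^{\lambda/2+\eps}$.
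\end{proof}

Call a solution \emph{fast} if $\liminf_{t\to\infty}t^{-\eps}A(t)=0$, and \emph{slow} otherwise. For a fast solution, let $t'\to\infty$ along a suitable sequence in Proposition~\ref{three}. This gives
\begin{equation}\label{fast}
A(t)\le C(s/t)^\eps A(s),\qquad1\le s\le t,
\end{equation}
with $C$ independent of the solution. For a slow solution, $A(t)\to\infty$. With $s$ fixed, the first term in Proposition~\ref{three} can then be absorbed, so
\begin{equation}\label{slow}
A(t)\le2C(t/t')^\eps A(t')\qquad\text{for all large $t$ and all }t'\ge t .
\end{equation}

The key step is that moments detect which alternative holds.

\begin{Prop}\label{moments}
A solution on $[s,\infty)$ with $s\ge1$ is fast if and only if $\langle h_s,u_s\rangle_s=0$ for all $u\in\cH_\lambda$.
\end{Prop}

\begin{proof}
For $u\in\cH_\lambda$, the pairing $\langle h_t,u_t\rangle_t$ does not depend on $t$. By \eqref{gauss}, $\|u_t\|_2\le Ct^{\lambda/2}$ for $t\ge1$, so the pairing is $O(A(t))$. It therefore vanishes if $h$ is fast.

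For the converse, choose $L>1$ with $CL^{-\eps}\le\frac14$, where $C$ is the constant of Proposition~\ref{three}. Put
\[
s_j=L^js,\qquad E_j=L^2(\gamma_{s_j}),\qquad S_j=L^{\lambda/2}T_{s_j,s_{j+1}} .
\]
Then $\|S_j\|\le L^{\lambda/2}$, and $\|S_jx\|\le\frac14(\|x\|+\|S_{j+1}S_jx\|)$ for $x\in E_j$. For a finitely supported sequence $x=(x_j)$ in the Hilbert sum $E=\bigoplus_{j\ge0}E_j$, define
\[
\mathcal Dx=(x_0,\ x_1-S_0x_0,\ x_2-S_1x_1,\ \dots)\in E .
\]
The two bounds on $S_j$ give $\|x_{j+1}\|\le\frac14(\|x_j\|+\|x_{j+2}\|)+C\|\mathcal Dx\|$. Since also $\|x_0\|\le\|\mathcal Dx\|$, taking the maximum over $j$ yields
\begin{equation}\label{apriori}
\max_j\|x_j\|\le C\|\mathcal Dx\| .
\end{equation}

Let $y\in E$ be orthogonal to the range of $\mathcal D$. Then $y_j=S_j^*y_{j+1}$ for all $j$. So the formula
\[
u_t=L^{j\lambda/2}P_{s_j-t}\,y_j,\qquad s_j>t,
\]
defines a family independent of $j$, with $u_t=P_{t'-t}u_{t'}$ and $u_s=y_0$. The integrals converge absolutely by \eqref{L2}. Given $(x,t)$, take the least $j$ with $s_j\ge\max(2t,|x|^2)$. By \eqref{L2},
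\[
|u_t(x)|\le CL^{j\lambda/2}\|y_j\|\le C'(1+|x|+\sqrt t)^\lambda .
\]
Thus $u\in\cH_\lambda$, and the hypothesis gives $\langle h_s,y_0\rangle_s=0$.

It follows that $(h_s,0,0,\dots)$ is a limit of vectors $\mathcal Dx^k$. By induction on $j$, we have $x^k_j\to L^{j\lambda/2}h_{s_j}$ as $k\to\infty$. Now \eqref{apriori} shows that $A(s_j)$ is bounded, so $h$ is fast.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}\label{sec:pf}
Let $h$ be as in \eqref{h}. Since $\langle h_s,u_s\rangle_s=\int u_0\,d\sigma$, Proposition~\ref{moments} says that $h$ is fast exactly when $\mathbf M(\lambda)$ holds.

In the fast case, \eqref{fast} and \eqref{up} give the first claim. Suppose that the supports lie in $B(o,R)$. Minimizing geodesics between them stay in $B(o,2R)$. Integrate $\nabla_x\rho_{R^2}(x,\cdot)/\rho_{R^2}(o,\cdot)$ along the geodesics of a $W_1$-optimal coupling. Minkowski's inequality and \eqref{L2} give
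\[
\|h_{R^2}\|_2\le CR^{-1}W_1(\mu,\nu).
\]
Now \eqref{contr} follows from \eqref{up} and from \eqref{fast} with $s=R^2$.

In the slow case, $\|h_t\|_2\ge ct^{-\lambda/2+\eps}$ for large $t$. By \eqref{slow} and \eqref{triv}, $\|h_{Kt}\|_2\asymp\|h_t\|_2$ for every fixed $K>0$. So \eqref{hyper} gives $\|h_t\|_r\asymp\|h_t\|_2$ for every finite $r\ge2$. The inequality $\|h_t\|_2\le\|h_t\|_1^{1/4}\|h_t\|_3^{3/4}$ extends this to $r=1$. All claims now follow from \eqref{div}, \eqref{up} and \eqref{low}.\qed

\section{Exact asymptotics for $p=2$}\label{sec:exact}
In this section $M$ has Euclidean volume growth, $\mathbf E(\beta)$ holds, and $h$ is given by \eqref{h}.

\subsection{Solutions on a cone}
Let $C(Y)$ be a tangent cone. Take an orthonormal basis $\phi_k$ of eigenfunctions of $-\Delta_Y$, with eigenvalues $\alpha_k(\alpha_k+n-2)$ and $\alpha_k\ge0$. Let $L_j^{(a)}$ be the Laguerre polynomials. After normalization, the functions
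\[
\psi(r,y)=r^{\alpha_k}L_j^{(\alpha_k+n/2-1)}(r^2/4)\,\phi_k(y),\qquad k,j\in\N,
\]
form an orthonormal basis of $L^2(\gamma_1)$. Put $\lambda_\psi=\alpha_k+2j$ and $\psi^t(r,y)=\psi(r/\sqrt t,y)$. The $\psi^t$ form an orthonormal basis of $L^2(\gamma_t)$. Separation of variables for the heat semigroup of a cone (\cite{Ch}; see \cite{D1} for tangent cones) gives
\[
P_{t-s}\psi^t=(s/t)^{\lambda_\psi/2}\psi^s,\qquad\text{and hence}\qquad T_{s,t}\psi^s=(s/t)^{\lambda_\psi/2}\psi^t .
\]
So every solution $H$ on $(0,\infty)$ has an expansion
\begin{equation}\label{expand}
H_t=\sum_\psi c_\psi t^{-\lambda_\psi/2}\psi^t .
\end{equation}
A nonzero solution is a multipole of order $\lambda$ exactly when all its terms have $\lambda_\psi=\lambda$. In that case
\begin{equation}\label{pure}
\|H_t\|_2=t^{-\lambda/2}\|H_1\|_2,\qquad P_{t-s}H_t=(s/t)^\lambda H_s .
\end{equation}

\subsection{The cost of transporting a multipole}

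\begin{Prop}\label{cost}
Let $t_i\to\infty$, and suppose that $H^i_\tau=h_{\tau t_i}/\|h_{t_i}\|_2$ converges at every time to a multipole of order $\lambda$. Then $\lambda>0$, and along $t=t_i$,
\[
W_2^2(t)\sim\frac{2t}\lambda\|h_t\|_2^2,\qquad\chi^2(\tau t)\sim2\KL(\tau t)\sim\tau^{-\lambda}\|h_t\|_2^2\quad(\tau>0).
\]
\end{Prop}

\begin{proof}
The limit has mean zero, so $\lambda>0$. We work on $M_i$, with its rescaled distance and time, and drop the index $i$. Put $\eta=\|h_{t_i}\|_2$ and $W=W_2(t_i)/\sqrt{t_i}$. By \eqref{hyper}, $\|H_\tau\|_r$ is bounded for all fixed $\tau$ and $r$. So the claim about divergences follows from \eqref{div} and \eqref{pure}. It remains to show that $W^2/\eta^2\to2/\lambda$.

For $\tau<\tau'$, put $G_{\tau,\tau'}=P_{\tau'-\tau}(H_{\tau'}^2)-(P_{\tau'-\tau}H_{\tau'})^2$. This function is bounded in $L^2(\gamma_\tau)$. Since $P$ preserves convergence, \eqref{pure} gives
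\begin{gather}
\|P_{\tau'-\tau}H_{\tau'}-(\tau/\tau')^\lambda H_\tau\|_{r,\tau}\to0,\label{eig}\\
\int G_{\tau,\tau'}\,d\gamma_\tau\to(\tau')^{-\lambda}\big(1-(\tau/\tau')^\lambda\big).\label{G}
\end{gather}
Here \eqref{eig} holds first for $r=2$, and then for all finite $r$ by interpolation.

\emph{Upper bound.} Fix $\theta\in(0,1)$. Write $P=P_{1-\theta}$, $G=G_{\theta,1}$ and $\xi=PH_1-\theta^\lambda H_\theta$. Let $\varphi$ be bounded and Lipschitz; we may assume $\int\varphi\,d\gamma_1=0$. Since $\langle P\varphi,H_\theta\rangle_\theta=\langle\varphi,H_1\rangle_1$,
\[
(1-\theta^\lambda)\langle\varphi,H_1\rangle_1=\int\big[P(\varphi H_1)-P\varphi\,PH_1\big]d\gamma_\theta+\langle P\varphi,\xi\rangle_\theta .
\]
The bracket is a covariance, so by \eqref{poinc} it is at most $(2(1-\theta)P|\nabla\varphi|^2)^{1/2}G^{1/2}$. Apply the Cauchy--Schwarz inequality with the weight $f_{a,\theta}$. The integral is then at most
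\[
\sqrt{2(1-\theta)}\,\|\nabla\varphi\|_{L^2(\omega_aP_1)}\Big(\int\frac G{f_{a,\theta}}\,d\gamma_\theta\Big)^{1/2}.
\]
By Lemma~\ref{dens} and \eqref{G}, the last integral tends to $1-\theta^\lambda$, uniformly in $a$. By \eqref{eig}, \eqref{Lq} and \eqref{wang2},
\[
|\langle P\varphi,\xi\rangle_\theta|\le\|\varphi\|_{3/2,1}\|\xi\|_{3,\theta}\le o(1)\|\nabla\varphi\|_{L^2(\omega_aP_1)},
\]
uniformly in $a$ and $\varphi$. Lemma~\ref{HL} now gives
\[
\limsup\frac{W^2}{\eta^2}\le\frac{2(1-\theta)}{1-\theta^\lambda}.
\]
The right side tends to $2/\lambda$ as $\theta\uparrow1$.

\emph{Lower bound.} Fix $\tau>1$, and put $\varphi=P_{\tau-1}H_\tau$ and $G=G_{1,\tau}$. Let $(Z_a)_{a\in[0,1]}$ be a random minimizing geodesic whose endpoints form a $W_2$-optimal coupling of $\nu P_1$ and $\mu P_1$. By \eqref{poinc}, $|\nabla\varphi|^2\le G/(2(\tau-1))$. Hence
\begin{equation}\label{test}
\eta\|H_\tau\|_2^2=\E[\varphi(Z_1)-\varphi(Z_0)]\le W\Big(\frac{\sup_a\E G(Z_a)}{2(\tau-1)}\Big)^{1/2}.
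\end{equation}

We compare $\E G(Z_a)$ with $\int G\,d\gamma_1$. By the monotonicity of $t^{n/2}\rho_t$, we have $\gamma_{\tau-1}\le C_\tau\gamma_\tau$. So \eqref{wang}, with $y=o$ and $\alpha$ large, gives
\[
P_{\tau-1}(H_\tau^4)(x)\le C_{\tau,\delta}\,e^{\delta|x|^2}
\]
for every $\delta>0$ and all large $i$. Applying \eqref{poinc} to $H_\tau$ and to $H_\tau^2$, we get the same bound for $|\nabla G|$. Moreover $|Z_a|\le|Z_0|+|Z_1|$. Therefore
\[
|\E G(Z_a)-\E G(Z_0)|\le C_{\tau,\delta}\,W\big(\E e^{2\delta(|Z_0|+|Z_1|)^2}\big)^{1/2}.
\]
For small $\delta$, the last expectation is bounded, by \eqref{gauss} and Lemma~\ref{dens}. Also $W\le W_2(\mu,\nu)/\sqrt{t_i}\to0$. By Lemma~\ref{dens} again, $\E G(Z_0)=\int G\,d\gamma_1+o(1)$. Inserting \eqref{G} and $\|H_\tau\|_2^2\to\tau^{-\lambda}$ into \eqref{test}, we obtain
\[
\liminf\frac{W^2}{\eta^2}\ge\frac{2(\tau-1)}{\tau^\lambda-1}.
\]
The right side tends to $2/\lambda$ as $\tau\downarrow1$.
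\end{proof}

\subsection{Proof of Theorem~\ref{exact}}
Choose $0<\lambda_-<\lambda<\lambda_+<\lambda+1$ with $[\lambda_-,\lambda_+]\cap\Lambda=\{\lambda\}$. The solution $h$ is fast at order $\lambda_-$ and slow at order $\lambda_+$. Let $t_i\to\infty$ be arbitrary, and define $H^i$ as in Proposition~\ref{cost}. By \eqref{fast} and \eqref{slow},
\[
\limsup_i\|H^i_\tau\|_2\le C\max(\tau^{-\lambda_-/2},\tau^{-\lambda_+/2}),\qquad\tau>0 .
\]
By Lemma~\ref{compact}, a subsequence converges to a nonzero solution with the same bound. All terms of its expansion \eqref{expand} must have $\lambda_\psi\in[\lambda_-,\lambda_+]$. Each $\lambda_\psi$ lies in $\Lambda$, so the limit is a multipole of order $\lambda$.

Since the sequence was arbitrary, the conclusions of Proposition~\ref{cost} hold as $t\to\infty$, and $t^\lambda\|h_t\|_2^2$ is slowly varying. It remains to prove that $\mathsf m(t)\sim\|h_t\|_2$.

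Let $\Pi_t$ be the orthogonal projection of $L^2(\gamma_t)$ onto the closure of $\{u_t:u\in\cH_{\lambda_+}\}$. Then $\|\Pi_th_t\|_2\le\mathsf m(t)\le\|h_t\|_2$. Work on $M_i$ along a subsequence as above, and let $\zeta=H_1-\Pi_{t_i}H_1$. By Proposition~\ref{moments}, the solution starting from $\zeta$ is fast at order $\lambda_+$. So \eqref{fast} gives $\|T_{1,\tau}\zeta\|_{2,\tau}\le C\tau^{-\lambda_+/2}$, with $C$ independent of $i$ and $\tau$. By \eqref{eig}, for each fixed $\tau>1$,
\[
\|\zeta\|_{2,1}^2=\langle\zeta,H_1\rangle_1=\tau^\lambda\langle T_{1,\tau}\zeta,H_\tau\rangle_\tau+o(1)\le C\tau^{(\lambda-\lambda_+)/2}+o(1).
\]
Letting $i\to\infty$ and then $\tau\to\infty$ shows that $\|\zeta\|_{2,1}\to0$.\qed

\subsection{Proof of Theorem~\ref{density}}
For large $s$, put $F(s)=-\log\|h_{e^s}\|_2^2$. This function is nondecreasing, and $F(s)=O(s)$ by \eqref{up}. Define
\begin{gather*}
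I_K=\{s:\ F(s+a)-F(s-a)\le Ka\ \text{ for all }1\le a\le s/2\},\\
\Phi(s)=2F(s)-F(s-1)-F(s+1).
\end{gather*}
By the maximal inequality for the measure $dF$, the complement of $I_K$ has upper density $O(1/K)$.

Let $s_i\to\infty$ in $I_K$. Lemma~\ref{compact} applies to the normalized solutions $H^i$ with $t_i=e^{s_i}$. By \eqref{expand}, along a subsequence,
\[
F(s_i+a)-F(s_i)\to F_\infty(a)=-\log\sum_\psi c_\psi^2e^{-\lambda_\psi a}.
\]
By monotonicity, the convergence is locally uniform. The function $F_\infty$ is concave, with slopes in $[0,K]$. So the corresponding difference $\Phi_\infty$ is nonnegative and has integral at most $K$.

Consequently, for each $\ell$, every sufficiently remote interval of length $\ell$ that meets $I_K$ satisfies $\int|\Phi|\le K+1$. For $\delta>0$, the set $I_K\cap\{|\Phi|>\delta\}$ therefore has upper density at most $(K+1)/(\delta\ell)$. Since $\ell$ is arbitrary, it has density zero.

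If in addition $\Phi(s_i)\to0$, then $\Phi_\infty(0)=0$. By the equality case of the Cauchy--Schwarz inequality, only one value of $\lambda_\psi$ occurs, so the limit is a multipole. Proposition~\ref{cost} then shows that
\[
\mathcal E(t)=\Big|\frac{\lambda(t)W_2^2(t)}{4t\,\KL(t)}-1\Big|+\operatorname{dist}(\lambda(t),\Lambda)
\]
tends to zero along $t_i$. Thus, given $K$ and $\kappa>0$, there is $\delta>0$ such that $\mathcal E(e^s)\le\kappa$ for all large $s\in I_K$ with $|\Phi(s)|\le\delta$. Letting $K\to\infty$, we find that $\{s:\mathcal E(e^s)>\kappa\}$ has density zero. A diagonal argument over $\kappa$ completes the proof.\qed

\section{The limit and the common exponent}\label{sec:limit}
We prove Theorem~\ref{limit}, assuming $\Ric+\nabla^2U\ge0$.

\subsection{Construction of $b$}
Let $\mathcal L$ be the space of families $(u_t)_{t\ge0}$ with $u_s=P_{t-s}u_t$ and $[u]:=\sup_t\operatorname{Lip}(u_t)<\infty$. The seminorm $[\,\cdot\,]$ vanishes only on constants. By \eqref{BE}, $\|\nabla u_t\|_2$ is nondecreasing in $t$. By \eqref{BE} and \eqref{wang2} with $\omega=\gamma_s$, for fixed $(x,s)$,
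\[
|\nabla u_s|(x)\le P_{t-s}|\nabla u_t|(x)\le(1+o(1))\|\nabla u_t\|_2\qquad\text{as }t\to\infty.
\]
Hence $[u]=\lim_t\|\nabla u_t\|_2$. So $[\,\cdot\,]$ comes from an inner product on $\mathcal L/\R$.

Let $u^1,\dots,u^k$ be orthonormal. At every point and time, the map $z\mapsto\sum z_j\nabla u^j_t$ has norm at most $1$ and rank at most $n$. Thus $\sum_j|\nabla u_t^j|^2\le n$. Integrating against $\gamma_t$ and letting $t\to\infty$ gives $k\le n$.

Take an orthonormal basis and put $b=(u_0^1,\dots,u_0^k)$. This map is $1$-Lipschitz. Since $\int u_0\,d\sigma=\int u_t\,d(\sigma P_t)$,
\begin{equation}\label{dualb}
\Big|\int b\,d\sigma\Big|=\sup_{[u]\le1}\int u_0\,d\sigma\le W_1(t)\le W_p(t).
\end{equation}

If $U=0$, integration by parts and \eqref{gauss} give
\[
|\Delta u_s(x)|\le[u]\int|\nabla_y\rho_{t-s}(x,y)|\,dy\le\frac{C[u]}{\sqrt{t-s}}\to0 .
\]
So each $u\in\mathcal L$ is harmonic and independent of time. Conversely, a harmonic function of linear growth is Lipschitz by the Cheng--Yau estimate, and it is fixed by $P_t$.

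\subsection{The upper bound}
By \eqref{RS} and the Lipschitz property of $b$, we may approximate $\mu,\nu$ in $W_p$ and assume that they have compact support. Fix $r>p$. By \eqref{WN}, it suffices to show that $\limsup N_r(t)\le|\int b\,d\sigma|$.

Choose $t_i\to\infty$ and bounded Lipschitz functions $\varphi_i$ with $\|\nabla\varphi_i\|_{r',t_i}\le1$ and $\int\varphi_i\,d\gamma_{t_i}=0$, such that $\int P_{t_i}\varphi_i\,d\sigma\to\limsup N_r(t)$. For $j\in\N$, put $v^i_j=P_{t_i-j}\varphi_i$. This function has mean zero under $\gamma_j$. By \eqref{BE} and \eqref{wang2} with $\omega=\gamma_j$,
\[
|\nabla v^i_j|(x)\le\exp\Big(\frac{C_j(1+|x|^2)}{t_i-j}\Big).
\]
It follows that $|v_j^i(x)|\le C_{j,\delta}e^{\delta|x|^2}$ for each $\delta>0$ and all large $i$. Along a subsequence, each $v^i_j$ converges locally uniformly to a $1$-Lipschitz function $u_j$. Dominated convergence gives $u_j=P_1u_{j+1}$. So $u_t=P_{j-t}u_j$ defines an element of $\mathcal L$ with $[u]\le1$, and $\limsup N_r(t)=\int u_0\,d\sigma$. Together with \eqref{dualb}, this proves part (1).

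\subsection{Comparison of exponents}
By \eqref{low}, Pinsker's inequality and $\KL\le\chi^2$, each choice of $D$ satisfies $D(t)\ge c\|h_{2t}\|_1$. By \eqref{div} and \eqref{up}, $D(t)\le C\|h_t\|_r$ for large $t$, where $r=\max(4,p+1)$.

Given $\kappa\in(0,1)$, define $q>1$ by $1/q=1-\kappa/2$, and put $K=(r-1)/(q-1)$. By \eqref{hyper}, interpolation and Lemma~\ref{dens},
\[
\|h_t\|_r\le\|h_{t/K}\|_q\le\|h_{t/K}\|_1^{1-\kappa}\|h_{t/K}\|_2^\kappa\le\|h_{t/K}\|_1^{1-\kappa}
\]
for large $t$. Take logarithms, divide by $\log t$, and let $t\to\infty$ and then $\kappa\to0$. This proves part (2).\qed

\section{Auxiliary results}\label{sec:aux}

\subsection{Proof of Proposition~\ref{spec}}
Part (2) follows from \eqref{expand}.

For part (1), let $X$ be the tangent cone. Its rescalings are also tangent cones. By uniqueness, there is a bijection $\Theta:X\to X$ that fixes $o$, multiplies distances by $4$, and multiplies the measure by a constant. It carries $\gamma_t$ to $\gamma_{16t}$ and intertwines $P_t$ with $P_{16t}$.

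Define $Sh=(T_{1,16}h)\circ\Theta$ on $L^2(\gamma_1)$. The squared Hilbert--Schmidt norm of $S$ is
\[
\iint\frac{\rho_1(o,x)\rho_{15}(x,y)^2}{\rho_{16}(o,y)}\,dx\,dy .
\]
Volume doubling and the bounds on $\rho$ in \eqref{gauss} pass to $X$. By the triangle and Cauchy--Schwarz inequalities,
\[
\frac{|y|^2}{48}\le\frac{85}{96}\Big(\frac{|x|^2}5+\frac{2d(x,y)^2}{75}\Big).
\]
So the integral is finite, and $S$ is compact.

A multipole $h$ of order $\lambda$ gives a nonzero two-sided orbit $x_j=h_{16^j}\circ\Theta^j$ of $S$, with $\|x_j\|\le C4^{-j\lambda}$ for all $j\in\mathbb Z$. Suppose that $S$ has no spectrum on the circle $|z|=4^{-\lambda}$, and split the orbit by the Riesz projections. The outer component vanishes by the bound as $j\to\infty$. The inner component vanishes by the bound as $j\to-\infty$. This is a contradiction, so $4^{-\lambda}$ is the modulus of an eigenvalue of $S$. These eigenvalues can accumulate only at zero.\qed

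\subsection{Unique continuation at infinity}
Let $M$ be asymptotically conical, with end $\mathcal O=\{r>r_0\}$. The following lemma uses Almgren's classical frequency argument.

\begin{Lemma}\label{uc}
A harmonic function $w$ on $\mathcal O$ that decays faster than every power of $r$ vanishes identically.
\end{Lemma}

\begin{proof}
The gradient of $w$ also decays faster than every power, by the Cheng--Yau estimate. For large $R$, put
\[
J(R)=\int_{r=R}w^2|\nabla r|,\qquad I(R)=\int_{r>R}|\nabla w|^2=-\int_{r=R}w\,\partial_{\mathbf n}w,
\]
where $\mathbf n=\nabla r/|\nabla r|$. Suppose that $w\not\equiv0$. Then $I>0$ by unique continuation \cite{Ar}, and hence $J>0$. The divergence theorem for $w^2r\nabla r$ gives
\[
\frac{J'}J=\frac{n-1+O(R^{-\delta})}R-\frac{2I}J .
\]

The field $\Xi=r\nabla r/|\nabla r|^2$ satisfies $\nabla\Xi=\mathrm{Id}+O(r^{-\delta})$. Apply the divergence theorem to $|\nabla w|^2\Xi-2(\Xi\cdot\nabla w)\nabla w$, and then the Cauchy--Schwarz inequality. This gives
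\[
I'=\frac{n-2+O(R^{-\delta})}R\,I-2\int_{r=R}\frac{(\partial_{\mathbf n}w)^2}{|\nabla r|}\le\frac{n-2+O(R^{-\delta})}R\,I-\frac{2I^2}J .
\]
Thus the logarithmic derivative of $RI/J$ is at most $CR^{-1-\delta}$, and $RI/J$ is bounded. Then $J'/J\ge-C/R$, so $J\ge cR^{-C}$. This contradicts the decay of $w$.
\end{proof}

\subsection{Proof of Theorem~\ref{finite}}
The manifold has Euclidean volume growth and a unique tangent cone. Enlarge $r_0$ so that $\mathcal O$ is disjoint from the supports of $\mu$ and $\nu$. Suppose that $\lambda_*=\infty$, and let $v_t$ be the density of $\sigma P_t$ with respect to volume.

By Proposition~\ref{moments} and \eqref{fast}, $\|v_t\|_{L^1}$ decays faster than every power of $t$. By \eqref{gauss}, so does $\|v_t\|_\infty\le Ct^{-n/2}\|v_{t/2}\|_{L^1}$. Put
\[
w_k=\frac1{k!}\int_0^\infty t^kv_t\,dt\in L^1(M),\qquad k\in\N.
\]
Then $-\Delta w_0=\sigma$ and $-\Delta w_{k+1}=w_k$ in the sense of distributions, and $w_k\in L^2$ for $k\ge n$.

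Split the integral at $t=|x|$, and use \eqref{gauss} for $t\le|x|$. This shows that $w_k(x)$ decays faster than every power of $|x|$. By Lemma~\ref{uc} and induction on $k$, every $w_k$ vanishes on $\mathcal O$.

Let $\Omega$ be a smooth bounded connected domain containing $M\setminus\mathcal O$. Its Dirichlet Green operator is compact and self-adjoint, and it maps $w_k$ to $w_{k+1}$ for $k\ge n$. So it preserves the closed span of $\{w_k:k\ge n\}$ in $L^2(\Omega)$. If this span were nonzero, it would contain a Dirichlet eigenfunction vanishing on the nonempty open set $\Omega\cap\mathcal O$. This is impossible by \cite{Ar}. Hence $w_n=0$, and $\sigma=(-\Delta)^{n+1}w_n=0$, contradicting $\mu\ne\nu$.\qed

\begin{thebibliography}{99}
\bibitem{AHT} L. Ambrosio, S. Honda and D. Tewodrose, Short-time behavior of the heat kernel and Weyl's law on $\mathrm{RCD}^*(K,N)$ spaces, \emph{Ann. Global Anal. Geom.} 53 (2018).
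\bibitem{AST} L. Ambrosio, F. Stra and D. Trevisan, A PDE approach to a 2-dimensional matching problem, \emph{Probab. Theory Related Fields} 173 (2019).
\bibitem{Ar} N. Aronszajn, A unique continuation theorem for solutions of elliptic partial differential equations or inequalities of second order, \emph{J. Math. Pures Appl.} 36 (1957).
\bibitem{BBG} D. Bakry, F. Bolley and I. Gentil, Dimension dependent hypercontractivity for Gaussian kernels, \emph{Probab. Theory Related Fields} 154 (2012).
\bibitem{BGL} D. Bakry, I. Gentil and M. Ledoux, \emph{Analysis and Geometry of Markov Diffusion Operators}, Springer, 2014.
\bibitem{BL} D. Bakry and M. Ledoux, L\'evy--Gromov's isoperimetric inequality for an infinite dimensional diffusion generator, \emph{Invent. Math.} 123 (1996).
\bibitem{BGG} F. Bolley, I. Gentil and A. Guillin, Dimensional contraction via Markov transportation distance, \emph{J. London Math. Soc.} 90 (2014).
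\bibitem{Ch} J. Cheeger, Spectral geometry of singular Riemannian spaces, \emph{J. Differential Geom.} 18 (1983).
\bibitem{CC1} J. Cheeger and T. H. Colding, Lower bounds on Ricci curvature and the almost rigidity of warped products, \emph{Ann. of Math.} 144 (1996).
\bibitem{CC2} J. Cheeger and T. H. Colding, On the structure of spaces with Ricci curvature bounded below III, \emph{J. Differential Geom.} 54 (2000).
\bibitem{CNW} H.-B. Chen and J. Niles-Weed, Asymptotics of smoothed Wasserstein distances, arXiv:2005.00738.
\bibitem{CM1} T. H. Colding and W. P. Minicozzi II, On uniqueness of tangent cones for Einstein manifolds, \emph{Invent. Math.} 196 (2014).
\bibitem{CM2} T. H. Colding and W. P. Minicozzi II, Optimal bounds for ancient caloric functions, \emph{Duke Math. J.} 170 (2021).
\bibitem{CN} T. H. Colding and A. Naber, Characterization of tangent cones of noncollapsed limits with lower Ricci bounds and applications, \emph{Geom. Funct. Anal.} 23 (2013).
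\bibitem{D1} Y. Ding, Heat kernels and Green's functions on limit spaces, \emph{Comm. Anal. Geom.} 10 (2002).
\bibitem{D2} Y. Ding, An existence theorem of harmonic functions with polynomial growth, \emph{Proc. Amer. Math. Soc.} 132 (2004).
\bibitem{GPZ} A. Grigor'yan, E. Papageorgiou and H.-W. Zhang, Asymptotic behavior of the heat semigroup on certain Riemannian manifolds, in \emph{From Classical Analysis to Analysis on Fractals}, Birkh\"auser, 2023.
\bibitem{Ku} K. Kuwada, Duality on gradient estimates and Wasserstein controls, \emph{J. Funct. Anal.} 258 (2010).
\bibitem{LT} P. Li and L.-F. Tam, Linear growth harmonic functions on a complete manifold, \emph{J. Differential Geom.} 29 (1989).
\bibitem{LY} P. Li and S.-T. Yau, On the parabolic kernel of the Schr\"odinger operator, \emph{Acta Math.} 156 (1986).
\bibitem{ZL} Z. Li, On the rigidity of Wasserstein contraction along heat flows, arXiv:2505.02280.
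\bibitem{LZ} F. Lin and Q. S. Zhang, On ancient solutions of the heat equation, \emph{Comm. Pure Appl. Math.} 72 (2019).
\bibitem{Mo} P. Monmarch\'e, Long-time $L^p$ Wasserstein contraction for diffusion processes without global dissipativity, arXiv:2603.00773.
\bibitem{Pe} R. Peyre, Comparison between $W_2$ distance and $\dot H^{-1}$ norm, and localization of Wasserstein distance, \emph{ESAIM Control Optim. Calc. Var.} 24 (2018).
\bibitem{RS} M.-K. von Renesse and K.-T. Sturm, Transport inequalities, gradient estimates, entropy and Ricci curvature, \emph{Comm. Pure Appl. Math.} 58 (2005).
\bibitem{SS} R. J. Sacker and G. R. Sell, A spectral theory for linear differential systems, \emph{J. Differential Equations} 27 (1978).
\bibitem{Sh} D. A. Sher, The heat kernel on an asymptotically conic manifold, \emph{Anal. PDE} 6 (2013).
\bibitem{Si} L. Simon, Asymptotics for a class of non-linear evolution equations, with applications to geometric problems, \emph{Ann. of Math.} 118 (1983).
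\bibitem{Wa} F.-Y. Wang, Logarithmic Sobolev inequalities on noncompact Riemannian manifolds, \emph{Probab. Theory Related Fields} 109 (1997).
\bibitem{Xu} G. Xu, Three circles theorems for harmonic functions, \emph{Math. Ann.} 366 (2016).
\end{thebibliography}
\end{document}
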